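\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\Hor}{\mathcal H}
\newcommand{\Ver}{\mathcal V}
\newcommand{\Cas}{\mathcal C}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\begin{center}
{\LARGE\bf Area-minimizing Cones over Normal Homogeneous Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract.}
Let $M^n$ be a minimal orbit, in the unit sphere, of an arbitrary orthogonal representation of a compact connected Lie group, and suppose that its metric is normal homogeneous. For $n\ge23$ we prove that the cone over $M$ is calibrated, unless two oppositely oriented sheets of $M$ come within distance $5/(n+1)$ of each other. This exception is necessary up to the value of the constant. The calibration is built from Killing fields and needs no lower bound on the normal radius. It also gives a criterion for minimal orbits with any invariant metric.

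In two cases we reach the optimal bound $n\ge7$, with no exception. The first is that of compact Lie groups with bi-invariant metrics, which includes all minimal orbits of tori and all irreducible matrix groups. The second is that of minimal products of irreducible symmetric spaces, each embedded in any irreducible spherical representation.

\tableofcontents

\section{Introduction}

A cone is area-minimizing if no integral current with the same boundary has smaller mass than its part in the unit ball. These cones model the singularities in Plateau's problem, and many of the known ones are cones over orbits of compact groups. A basic problem is to decide which minimal orbits span area-minimizing cones.

After the Simons cone \cite{BDG}, homogeneous examples were found by Lawson \cite{Ls}, Bindschadler \cite{Bi} and Cheng \cite{Ch}, who worked in the orbit space. Lawlor \cite{La} then gave a general Curvature Criterion. It has two inputs: an upper bound for the shape operators of the link, and a lower bound for its \emph{normal radius}, the length of the shortest normal geodesic that returns to the link. With it he classified the minimizing cones over products of spheres, and he treated certain real projective spaces and classical matrix groups.

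The criterion has since been applied one family at a time: to isolated adjoint orbits by Kerckhove \cite{Ke}, to $R$-spaces by Hirohashi--Kanno--Tasaki \cite{HKT}, Kanno \cite{Ka} and Ohno--Sakai \cite{OS}, to isoparametric foliations by Tang--Zhang \cite{TZ}, to Grassmannians and their products by Jiao--Cui \cite{JC} and Jiao--Cui--Xin \cite{JCX}, and to Segre varieties by Cui \cite{C1}. Zhang \cite{Z1} proved that minimal products of sufficiently many copies of given links span minimizing cones, where the number of copies depends on the links.

For hypersurfaces, Cui \cite{C2} showed that the hypothesis on the normal radius is automatic. In higher codimension it is not. Zhang \cite{Z2} points out special Lagrangian cones with arbitrarily small normal radius, and we shall see that minimal orbits of fixed dimension and bounded curvature can also have arbitrarily small normal radius.

The cones over products of Grassmannians in \cite{JCX} are minimizing from dimension $8$ on, like those over products of spheres. The purpose of this paper is to show that such a threshold is a general feature of homogeneous cones, independent of the group and of the representation.

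\medskip
\noindent{\bf Statement of Results.}
Let $V$ be a Euclidean space and $G\subset SO(V)$ a compact connected group. Let $M=Gv$ be the orbit of a unit vector, of dimension $n\ge1$. We may assume that $M$ spans $V$. Let $H$ be the isotropy group of $v$, with Lie algebra $\h\subset\g$. Fix an $\Ad$-invariant inner product on $\g$, put $\m=\h^\perp$, and scale the inner product so that
\begin{equation}\label{scale}
\min\{|Xv| : X\in\m,\ |X|=1\}=1 .
\end{equation}
We call $M$ \emph{normal} if the inner product can be chosen so that $|Xv|=|X|$ for all $X\in\m$, and then we choose it so. Normality is automatic if $(G,H)$ is a symmetric pair, if $G/H$ is isotropy irreducible, or if $G$ is a torus. Put
\[
\delta(M)=\inf\{|\gamma v-v| : \gamma\in G,\ \Ad_\gamma\h=\h,\ \det(\Ad_\gamma|_{\g/\h})=-1\}.
\]
This number measures the distance between oppositely oriented sheets. It is positive exactly when $M$ is orientable. It is infinite when no such $\gamma$ exists, for example when $H$ is finite. Calibrated cones, defined in Section 2, are area-minimizing with every integer multiplicity.

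\begin{theorem}\label{normal}
Let $M^n$ be an oriented normal orbit which is minimal in the unit sphere.
\begin{enumerate}
\item If $n\ge23$ and $\delta(M)\ge5/(n+1)$, then the cone $C(M)$ is calibrated.
\item If $\delta(M)<2/(n+1)$, then $C(M)$ is not calibrated.
\end{enumerate}
\end{theorem}

The first part is a case of a criterion for all minimal orbits. Let $\Lambda$ be the largest eigenvalue of the Casimir operator $\Cas=-\sum X_i^2$ on $V$, where $(X_i)$ is an orthonormal basis of $\g$. Normal minimal orbits have $\Lambda=n$.

\begin{theorem}\label{general}
Let $M^n$ be any orbit which is minimal in the unit sphere. If $25\Lambda\le(n+1)^2$ and $\delta(M)\ge5/(n+1)$, then $C(M)$ is calibrated.
\end{theorem}

For groups we obtain the optimal dimension.

\begin{theorem}\label{groups}
Let $M^n$ be a normal minimal orbit with finite isotropy group. If $n\ge7$, then $C(M)$ is calibrated. In particular, the following cones are area-minimizing:
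\begin{enumerate}
\item the cone over every minimal orbit of dimension at least $7$ of a torus;
\item the cone in $\operatorname{End}(E)$ over every compact connected group $G\subset SO(E)$ of dimension at least $7$ that acts irreducibly on $E$.
\end{enumerate}
\end{theorem}

Let $G/K$ be a simply connected irreducible symmetric space of compact type. By a \emph{standard orbit} we mean the orbit of a $K$-fixed unit vector in a nontrivial irreducible real representation of $G$, of any highest weight. We also count the unit circle as a standard orbit.

\begin{theorem}\label{symmetric}
Let $M$ be a standard orbit, or a minimal product of standard orbits. If $\dim M\ge7$, then $C(M)$ is area-minimizing (modulo $2$ if $M$ is not orientable).
\end{theorem}

\begin{remark}
The bound $7$ in the last two theorems is sharp, since the cone over the minimal product of six circles is not minimizing \cite[Chapter 5]{La}. The Grassmannians $G(l,k;\mathbb F)$ of \cite{JCX} are standard orbits, apart from the locally reducible $G(2,4;\mathbb R)$. Theorem \ref{symmetric} replaces these embeddings by all the infinitely many standard embeddings of all irreducible symmetric spaces.
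\end{remark}

\begin{remark}
Lawlor's calibration uses the pull-back of the volume form of $M$ by the nearest point projection, which is discontinuous between two nearby sheets. We replace it by a form built from the Killing fields, which is smooth there. The price is an extra curvature term, and the Casimir operator controls it. The cut-off near the cone and the determinant estimate are Lawlor's ideas. The formula for the differential of our form is analogous to Rummler's formula for foliations \cite{Ru}.
\end{remark}

Section 2 collects estimates for orbits and recalls Lawlor's criterion. Section 3 constructs the form and bounds the comass of its differential. Theorems \ref{normal} and \ref{general} are proved in Section 4, and Theorems \ref{groups} and \ref{symmetric} in Section 5.

\section{Preliminaries}

\subsection{Calibrations}

Let $M^n$ be a closed oriented submanifold of the unit sphere of $V$. We say that $C(M)$ is \emph{calibrated} (compare \cite{HL}) if there is a locally Lipschitz $n$-form $\Psi$ on $V$ such that
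\begin{equation}\label{cal}
\operatorname{comass}(d\Psi)\le1\ \text{ almost everywhere},\qquad \Psi|_M=\frac{\vol_M}{n+1}.
\end{equation}
The mollifications $\Psi_t$ of $\Psi$ satisfy the comass bound everywhere. So if $T$ is a compactly supported real normal current with $\partial T=M$, then
\[
\mathbf M(T)\ge T(d\Psi_t)=\int_M\Psi_t\longrightarrow\frac{|M|}{n+1}.
\]
The limit is the mass of the truncated cone. Hence a calibrated cone minimizes mass among real currents.

\subsection{Orbits and the Casimir operator}

For linear maps, $|\cdot|$ denotes the Hilbert--Schmidt norm. For $x\in V$ define $L_x:\g\to V$ by $L_xX=Xx$. It is linear in $x$, and
\begin{equation}\label{budget}
|L_x|^2=\langle\Cas x,x\rangle\le\Lambda|x|^2 .
\end{equation}
Let $s_1(x)\ge s_2(x)\ge\cdots$ be the singular values of $L_x$, and put
\[
J=s_1\cdots s_n,\qquad \sigma=\Big(\sum_{i>n}s_i^2\Big)^{1/2}.
\]
These functions are $G$-invariant. For $y\in M$, let $\h_y$ be the isotropy algebra and $\m_y=\h_y^\perp$. By \eqref{scale}, $s_n=1$ and $\sigma=0$ on $M$. In particular $\Lambda\ge n$.

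If $M$ is normal, the curves $e^{tX}v$ with $X\in\m$ are geodesics, so the Laplacian of the position vector at $v$ is $-\Cas v$. By Takahashi's theorem \cite{Ta}, $M$ is minimal if and only if $\Cas v=nv$. Since $\Cas$ commutes with $G$ and $M$ spans $V$, this means
\begin{equation}\label{casimir}
\Cas=nI .
\end{equation}

\begin{lemma}\label{orbit}
Let $y\in M$, $\zeta\in V$, $x=y+\zeta$ and $\epsilon=\sqrt\Lambda\,|\zeta|$.
\begin{enumerate}
\item We have $s_n(x)\ge1-\epsilon$ and $\sigma(x)\le\epsilon$.
\item If $\zeta\perp T_yM$, the shape operator of $M\subset V$ satisfies $|A^\zeta|\le\epsilon$.
\item If moreover $M$ is minimal, $\zeta\perp y$ and $\epsilon<1$, then $J(x)\ge J(v)(1-\epsilon)e^\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $L_x=L_y+L_\zeta$ and $|L_\zeta|\le\epsilon$. Restricting $L_x$ to $\m_y$ and to $\h_y$, and using the min-max principle, gives (1).

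Let $P$ be the orthogonal projection onto $T_yM$. The field $e^{tX}\zeta$ is normal along $e^{tX}y$, so $PL_\zeta=-A^\zeta L_y$. The inverse of $L_y:\m_y\to T_yM$ has operator norm $1$, which gives (2).

Since $J(x)$ is the operator norm of $\bigwedge^nL_x$,
\[
J(x)\ge\big|\det(PL_x|_{\m_y})\big|=J(v)\det(I-A^\zeta).
\]
In (3), $A^\zeta$ is trace free. Hence
\[
\log\det(I-A^\zeta)=-\sum_{l\ge2}\frac{\operatorname{tr}(A^\zeta)^l}{l}\ge-\sum_{l\ge2}\frac{\epsilon^l}{l}=\log(1-\epsilon)+\epsilon. \qedhere
\]
\end{proof}

Thus every normal minimal orbit has $|A^\nu|^2\le n$ for unit normals $\nu$. This explains the value $\sup|A^\nu|^2=\dim M$ computed in \cite{JCX}.

\subsection{Lawlor's vanishing angles}\label{lawlor}

Only Section 5 uses the following results of \cite{La}.

Let $M^n$ be a closed minimal submanifold of a sphere with $|A^\nu|^2\le\alpha^2$ for all unit normals. If the vanishing angle $\theta(n+1,\alpha^2)$ exists and is at most half of the normal radius, then $C(M)$ is area-minimizing, modulo $2$ if $M$ is not orientable \cite[Theorem 1.3.5]{La}. Table 1.4.1 and Proposition 1.4.2 of \cite{La} give
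\begin{equation}\label{table}
\theta(n+1,n)\le
\begin{cases}
15.84^\circ,& n=7,\\
12.99^\circ,& 8\le n\le10,\\
2.4/(n+1)\ \text{radians},& n\ge11 .
\end{cases}
\end{equation}
The last line comes from the entry $\theta(12,19)\le11.23^\circ$. It implies $\tan\theta(k,\alpha^2)\le\frac{12}{k}\tan11.23^\circ$ whenever $k\ge12$ and $\alpha^2\le19k^2/144$.

We also use that the cone over the torus $\{|z_1|=\dots=|z_n|=1\}\subset\mathbb C^n$ is area-minimizing for $n\ge7$ \cite[Chapter 5]{La}.

\section{A form built from Killing fields}

We work on the open cone $U=\{s_n>\sigma\}$. Put $\Gamma_x=L_x^*L_x$. Let $\Pi_x$ be the orthogonal projection of $\g$ onto the sum of the eigenspaces of $\Gamma_x$ for $s_1^2,\dots,s_n^2$. It is smooth on $U$, because $s_n>s_{n+1}$ there. Define the $\g$-valued $1$-forms
\[
\vartheta=L_x^*\,dx,\qquad \varpi=\Gamma^{-1}\Pi\,\vartheta,
\]
where $\Gamma$ is inverted on $\im\Pi$. The tangent space at $x$ splits orthogonally into the \emph{vertical} space $\Ver=L_x(\im\Pi)$, of dimension $n$, and the \emph{horizontal} space $\Hor=\ker\varpi$. The elements of $\g$ are skew-symmetric, so $x\in\Hor$, and
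\begin{equation}\label{basic}
\varpi(Yx)=\Pi Y\quad(Y\in\g),\qquad d\vartheta(e,h)=2L_e^*h .
\end{equation}
Let $\Omega$ be the restriction of $\Pi\,d\varpi$ to $\Hor\times\Hor$, and put $\omega=\Gamma^{1/2}\Omega$. For $e\in\Hor$ we regard $\iota_e\omega$ as a linear map $\Hor\to\g$, and we write
\[
\|\omega\|=\max\{|\iota_e\omega| : e\in\Hor,\ |e|=1\}.
\]

\begin{lemma}\label{curv}
The form $\Pi\,d\varpi$ vanishes on $\Ver\times\Hor$. Moreover
\begin{equation}\label{omega}
\iota_x\omega=0,\qquad \|\omega\|\le\frac{2\sqrt\Lambda\,s_n}{s_n^2-\sigma^2}.
\end{equation}
If $\sigma(x)=0$, then $\omega(e,h)=2\Gamma^{-1/2}\Pi L_e^*h$.
\end{lemma}

\begin{proof}
The form $\varpi$ is equivariant, so its Lie derivative along the vector field $Yx$ is $[Y,\varpi]$. Cartan's formula and \eqref{basic} give
\begin{equation}\label{cartan}
d\varpi(Yx,h)=-d\Pi(h)\,Y\qquad(Y\in\g,\ h\in\Hor).
\end{equation}
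Since $\Pi\,d\Pi\,\Pi=0$, the first assertion follows. The form $\varpi$ is also invariant under dilations and vanishes on the position vector, so $\iota_xd\varpi=0$.

Differentiate $\vartheta=\Gamma\varpi+(1-\Pi)\vartheta$, apply $\Pi$, and restrict to $\Hor$. This gives
\[
\Pi\,d\vartheta=\Gamma\Omega-\Pi\,d\Pi\wedge\vartheta .
\]
The operator $B=L_xL_x^*$ preserves $\Hor$. There it is nonnegative and has trace $\sigma^2$. Since $Be=\vartheta(e)x$, formula \eqref{cartan} shows that for $e,h\in\Hor$,
\[
d\varpi(Be,h)+d\varpi(e,Bh)=d\Pi(e)\vartheta(h)-d\Pi(h)\vartheta(e)=(d\Pi\wedge\vartheta)(e,h).
\]
Write $D\omega(e,h)=\omega(Be,h)+\omega(e,Bh)$. We have proved
\begin{equation}\label{structure}
\omega=\Gamma^{-1/2}\Pi\,d\vartheta+\Gamma^{-1}D\omega\qquad\text{on }\Hor\times\Hor .
\end{equation}
If $\sigma=0$, then $D=0$, which gives the last assertion.

In general, write $B|_\Hor=\sum b_iP_i$ with rank one orthogonal projections $P_i$, where $b_i\ge0$ and $\sum b_i=\sigma^2$. Let $R_i=I-2P_i$. By antisymmetry $\omega(P_ie,P_ih)=0$, and therefore
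\[
D\omega=\frac12\sum_i b_i(\omega-R_i^*\omega).
\]
The reflections $R_i$ preserve $\|\cdot\|$, so $\|D\omega\|\le\sigma^2\|\omega\|$. By \eqref{budget}, \eqref{basic} and \eqref{structure},
\[
\|\omega\|\le\frac{2\sqrt\Lambda}{s_n}+\frac{\sigma^2}{s_n^2}\|\omega\|,
\]
which is \eqref{omega}.
\end{proof}

On an open set where the bundle $\im\Pi$ is oriented, let $\eta$ be the pull-back by $\varpi$ of the volume form of $\im\Pi$. Along $M$ we have $\im\Pi=\m_y$ and $\Ver=T_yM$. With the matching orientations,
\begin{equation}\label{etaM}
\eta|_M=\vol_M/J(v).
\end{equation}

\begin{prop}\label{comass}
Let $f$ be a function which is differentiable at $x$. Suppose that
\begin{equation}\label{test}
df(e)^2+f^2|\iota_e\omega|^2\le J^2|e|^2\qquad\text{for all }e\in\Hor .
\end{equation}
Then $d(f\eta)$ has comass at most $1$ at $x$.
\end{prop}

\begin{proof}
Choose a local oriented orthonormal frame $Y_1,\dots,Y_n$ of $\im\Pi$ which diagonalizes $\Gamma$ at $x$. Put $\eta^a=\langle\varpi,Y_a\rangle$, so that $\eta=\eta^1\wedge\dots\wedge\eta^n$. Let $\eta^{\hat a}$ be this product with $\eta^a$ omitted. Then $d\eta=\sum(-1)^{a-1}d\eta^a\wedge\eta^{\hat a}$.

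Any term of $d\eta^a$ that contains some $\eta^b$ with $b\ne a$ drops out of this sum. This removes the terms coming from $dY_a$, and the vertical-vertical part of $\langle d\varpi,Y_a\rangle$. The mixed part vanishes by Lemma \ref{curv}. Hence
\[
d\eta=\sum_a(-1)^{a-1}\langle\Omega,Y_a\rangle\wedge\eta^{\hat a}.
\]
At $x$, the forms $e^a=s_a\eta^a$ are an orthonormal coframe of $\Ver$. So for $e\in\Hor$,
\[
J\,\iota_e\,d(f\eta)=df(e)\,e^1\wedge\dots\wedge e^n+f\sum_a(-1)^{a-1}\langle\iota_e\omega,Y_a\rangle\wedge e^{\hat a}.
\]
The terms on the right are mutually orthogonal. Thus \eqref{test} says that the Euclidean norm of $\iota_e\,d(f\eta)$ is at most $|e|$. Since $\Hor$ has codimension $n$, every $(n+1)$-plane contains a horizontal unit vector $e$. The conclusion follows.
\end{proof}

\section{Cones of dimension bigger than $23$}

Put $k=n+1$. In Sections 4.1 and 4.2 we assume the hypotheses of Theorem \ref{general}. Since $n\le\Lambda\le k^2/25$, we have $k\ge24$. Since $\delta(M)>0$, we can orient $M$.

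\subsection{Orientation}

Let $r=2.4/k$, and let $O$ be the union of the open balls $B_y$ of radius $r$ about the points $y\in M$. We have $\sqrt\Lambda\,r\le0.48$, so $O\subset U$ by Lemma \ref{orbit}(1).

\begin{prop}\label{orient}
The orientation of $M$ extends to an orientation of $\im\Pi$ over $O$.
\end{prop}

\begin{proof}
Orient $\im\Pi$ over each ball $B_y$ by continuity from its centre. Call a pair $y,y'\in M$ with $|y-y'|<2r$ \emph{bad} if the two orientations disagree on the convex set $B_y\cap B_{y'}$. The bad pairs form an open and closed subset of the pairs at distance less than $2r$. So if there is a bad pair, there is one of least distance. By homogeneity we may take $y=v$.

Then $y'$ is a local minimum of $\frac12|v-\cdot|^2$ on $M$. Thus $\zeta=v-y'$ is normal at $y'$, and the Hessian there is $I-A^\zeta$. It is positive definite, because $|A^\zeta|\le0.96$ by Lemma \ref{orbit}(2). So $y'$ is an isolated critical point of an $H$-invariant function, and it is fixed by the identity component $H^0$. Hence $\h_{y'}=\h$, and $y'=\gamma v$ with $\Ad_\gamma\h=\h$.

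The algebra $\h$ annihilates the segment from $v$ to $y'$, so $\im\Pi=\m$ along it. The orientation of $\m$ at $y'$ is the image under $\Ad_\gamma$ of the orientation at $v$. Since the pair is bad, $\det(\Ad_\gamma|_\m)=-1$. This contradicts $|\gamma v-v|<2r<\delta(M)$.
\end{proof}

\subsection{The calibration}

Let $\rho(x)=\max_{y\in M}\langle x,y\rangle$. Where $\rho>0$, define $\tau\ge0$ and $w$ by
\[
\tau^2=\frac{|x|^2}{\rho^2}-1,\qquad w=\frac23\,k\tau .
\]
Set
\[
f=\frac{J(v)}{k}\,\rho^k\cos w\quad\text{where }\rho>0\text{ and }w\le\frac\pi2,\qquad f=0\quad\text{elsewhere}.
\]
The point $x/\rho(x)$ is at distance $\tau$ from $M$, and $w\le\pi/2$ implies $\tau\le3\pi/(4k)<r$. So Proposition \ref{orient} and dilation define $\eta$ on a neighbourhood of $\operatorname{spt}f\setminus\{0\}$. The form $\Psi=f\eta$ is Lipschitz, with coefficients homogeneous of degree one. By \eqref{etaM}, it restricts to $\vol_M/k$ on $M$.

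\begin{prop}\label{estimate}
The inequality \eqref{test} holds at every point where $f>0$ and $\rho$ is differentiable.
\end{prop}

\begin{proof}
By homogeneity assume $\rho(x)=1$. Then $x=y+\tau\nu$, where $y\in M$, $\nabla\rho=y$, and $\nu$ is a unit vector orthogonal to $y$ and to $T_yM$. (If $\tau=0$, the terms containing $\nu$ below are absent.) Put $\epsilon=\sqrt\Lambda\,\tau$ and $j=J(x)/J(v)$. On $0\le w\le\pi/2$ we have
\begin{equation}\label{small}
\tau\le\frac w{16}<0.1,\qquad \tau\cos w\le\frac{\sin w}{16},\qquad \epsilon\le0.3\,w\le0.472\sin w .
\end{equation}

\emph{The determinant.} The coefficient of $\epsilon^l$ in $(1-\epsilon)^2e^{2\epsilon}$ is $2^{l-2}(l-1)(l-4)/l!$. So Lemma \ref{orbit}(3) and \eqref{small} give
\begin{equation}\label{j}
j^2\ge1-\epsilon^2-\tfrac23\epsilon^3\ge1-0.3\sin^2w .
\end{equation}

\emph{The curvature term.} We use \eqref{omega}, Lemma \ref{orbit}, and the bounds $e^\epsilon\ge1+\epsilon$ and $\cos w\le1-0.4w^2$. They give
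\begin{equation}\label{K}
\frac{f\|\omega\|}{J}\le\frac{0.4\cos w}{(1+\epsilon)(1-2\epsilon)}\le\frac{0.4\,(1-0.4w^2)}{1-0.3w-0.18w^2}\le K:=0.48 .
\end{equation}
The last step is the inequality $0.2-0.36w+0.184w^2\ge0$, which holds because the discriminant is negative. Note that $K^2/(1-K^2)<0.3$.

\emph{The gradient.} Since $\nabla\tau=\nu-\tau y$,
\[
\beta:=\frac{\nabla f}{J(v)}=\cos w\;y-\tfrac23\sin w\,(\nu-\tau y).
\]
Let $\beta'$ be the component of $\beta$ orthogonal to $x$. The vector $\nu-\tau y$ is orthogonal to $x$, and the component of $y$ orthogonal to $x$ has length at most $\tau$. By \eqref{small},
\begin{align*}
|\beta|^2&=\cos^2w+\tfrac43\tau\sin w\cos w+\tfrac49(1+\tau^2)\sin^2w\le1-0.467\sin^2w,\\
|\beta'|&\le\tau\cos w+\tfrac23\sqrt{1+\tau^2}\,\sin w\le0.74\sin w .
\end{align*}
As $0.467-0.3\cdot0.74^2>0.3$, it follows from \eqref{j} that
\begin{equation}\label{beta}
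|\beta|^2+\frac{K^2}{1-K^2}|\beta'|^2\le j^2 .
\end{equation}

Now let $e\in\Hor$, and let $e'$ be its component orthogonal to $x$. The Cauchy--Schwarz inequality and \eqref{beta} give
\[
\frac{df(e)^2}{J^2}=\frac{\langle\beta,e\rangle^2}{j^2}\le|e|^2-K^2|e'|^2 .
\]
Since $\iota_x\omega=0$, \eqref{K} gives $f^2|\iota_e\omega|^2/J^2\le K^2|e'|^2$. The sum of these two inequalities is \eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} and of Theorem \ref{normal}(1)]
The convex function $\rho$ is differentiable almost everywhere, and $d\Psi=0$ almost everywhere on $\{f=0\}$. By Propositions \ref{comass} and \ref{estimate}, $\Psi$ satisfies \eqref{cal}. This proves Theorem \ref{general}. For a normal minimal orbit, $\Lambda=n$ by \eqref{casimir}, and $25n\le(n+1)^2$ when $n\ge23$.
\end{proof}

\subsection{Oppositely oriented sheets}

\begin{proof}[Proof of Theorem \ref{normal}(2)]
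Choose $\gamma$ attaining $\delta=\delta(M)$. Give $\widetilde M=G/H^0$ the normal metric. The map $F_0(gH^0)=gv$ is a Riemannian covering of $M$, of some degree $d$. Right translation by $\gamma$ is an isometry of $\widetilde M$ which reverses orientation. So $F_1(gH^0)=g\gamma v$ is a Riemannian covering of degree $-d$.

The maps $(1-t)F_0+tF_1$ do not increase lengths, and $|F_1-F_0|=\delta$ everywhere. This homotopy therefore defines an integral current with boundary $2dM$ and mass at most $\delta d|M|$. If $\delta<2/(n+1)$, this is less than the mass $2d|M|/(n+1)$ of the truncated cone with multiplicity $2d$.
\end{proof}

\begin{remark}
This case occurs. Let $v_{a,b}$ be the unit zonal vector in the tensor product of the spherical harmonics of degrees $a$ and $b$, a representation of $SO(3)\times SO(3)$. Take
\[
v=\sqrt{\mu_1}\,v_{2,0}+\sqrt{\mu_2}\,v_{0,5}+\sqrt{\mu_3}\,v_{1,4},\qquad \mu_i>0,\quad \sum\mu_i=1,\quad \mu_1+\frac{\mu_3}3=\frac12 .
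\]
Choose the inner product for which $\Cas=\frac23a(a+1)+\frac2{15}b(b+1)$. This equals $4$ on all three summands. The orbit is then a normal minimal $S^2\times S^2$, and the antipodal map of the first factor shows that $\delta\le2\sqrt{\mu_3}$. Minimal products with spheres give orientable examples with arbitrarily small $\delta$ in every higher dimension.
\end{remark}

\section{Cones of dimension bigger than $7$}

\subsection{Compact Lie groups}

Suppose that $M$ is normal and minimal, and that $\dim G=n\ge7$. Then $\sigma=0$, $\Pi=I$ and $U=\{J>0\}$. An orientation of $\g$ defines $\eta$ on all of $U$. We shall transplant the area-minimization of one torus cone to $C(M)$.

On the orthant $Q=[0,\infty)^n$, measure the length of curves by $\int s_1\cdots s_n\,|ds|$. Let $\Phi(s)$ be the distance from $s$ to $\partial Q$, divided by $\sqrt n$.

\begin{lemma}\label{Phi}
The local Lipschitz constant of $\Phi$ at $s$ is at most $s_1\cdots s_n/\sqrt n$. Moreover
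\[
\Phi(s)\le\frac{s_1\cdots s_n\,\min_as_a}{2\sqrt n},\qquad \Phi(1,\dots,1)=\frac1{n+1}.
\]
\end{lemma}

\begin{proof}
The first statement is the triangle inequality. For the second, decrease the smallest coordinate to $0$ and keep the others fixed.

A curve from $(1,\dots,1)$ to $\partial Q$ sweeps out, under the action of $T^n$ on $\mathbb C^n$, an integral current bounded by the torus $\{|z_a|=1\}$. Its mass is at most $(2\pi)^n$ times the length of the curve, with equality for the segment to the origin. Since the cone over this torus is minimizing (Section \ref{lawlor}), that segment is a shortest curve. Its length is $\sqrt n/(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
Put $f(x)=\Phi(s_1(x),\dots,s_n(x))$. Let $\Psi=f\eta$ on $U$, and $\Psi=0$ elsewhere. On $U$, $\Psi$ is $f/J$ times the unit volume form of $\Ver$. The derivatives of this unit form and of $\log J$ are $O(1/s_n)$, while $f/J=O(s_n)$ and $|df|=O(J)$. Hence $\Psi$ is Lipschitz on $V$. By Lemma \ref{Phi} and \eqref{etaM}, it restricts to $\vol_M/(n+1)$ on $M$.

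Let $f$ be differentiable at $x\in U$, and let $e\in\Hor$. Let $P_\Ver$ and $P_\Hor$ be the orthogonal projections onto $\Ver$ and $\Hor$. The singular values of $L_{x+te}$ agree with those of $L_x+tP_\Ver L_e$ up to $O(t^2)$. The vector of singular values is $1$-Lipschitz for the Hilbert--Schmidt norm \cite{Mi}. So Lemma \ref{Phi} gives
\[
df(e)^2\le\frac{J^2}{n}|P_\Ver L_e|^2 .
\]
The last assertion of Lemma \ref{curv} and the upper bound for $\Phi$ give
\[
f^2|\iota_e\omega|^2\le\frac{J^2s_n^2}{4n}\cdot\frac4{s_n^2}|P_\Hor L_e|^2=\frac{J^2}{n}|P_\Hor L_e|^2 .
\]
By \eqref{casimir}, $|L_e|^2=n|e|^2$. The sum of the two inequalities is therefore \eqref{test}, and $\Psi$ satisfies \eqref{cal}.

For (1), a torus acts freely on an orbit that spans $V$, and every invariant metric on it is bi-invariant. For (2), let $G$ act on $\operatorname{End}(E)$ by left multiplication. The trace form induces a bi-invariant metric on the orbit of the normalized identity. The Casimir operator is scalar by Schur's lemma, and the scalar is $\langle\Cas v,v\rangle=n$. So this orbit is normal and minimal.
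\end{proof}

\begin{remark}
These cones need not satisfy Lawlor's criterion. Let $m=(l,\dots,l,l+1)\in\mathbb Z^8$, and let $G=\{\prod t_a^{m_a}=1\}\subset T^8$ act on $\mathbb C^8$. The orbit through a point with moduli $r_a>0$ has volume
\[
(2\pi)^7\,r_1\cdots r_8\Big(\sum_a m_a^2/r_a^2\Big)^{1/2}.
\]
For large $l$, the maximum of this function on $S^{15}$ is attained near $r_1=\dots=r_8$, and that orbit is minimal \cite{HsL}. We obtain calibrated cones in $\mathbb R^{16}$ over flat $7$-tori with $|A^\nu|^2\le7$ and unbounded volume. Their normal radii must tend to zero.
\end{remark}

\subsection{Products of symmetric spaces}

A standard orbit is isotropy irreducible, and its Casimir operator is scalar. So it is normal and minimal. The minimal product of standard orbits $M_i^{n_i}$ is $M=\prod\sqrt{n_i/n}\,M_i$, where $n=\sum n_i$. It is again a normal minimal orbit, so $|A^\nu|^2\le n$. In this case Lawlor's criterion suffices, because the normal radius has a bound that does not depend on the representations.

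\begin{prop}\label{radius}
If $n\ge7$, the normal radius of $M$ is at least $\arcsin\sqrt{2/n}$.
\end{prop}

\begin{proof}
For $l\ge2$ put
\[
c_l=l\big(1-\sqrt{1-2/l}\big)=\frac2{1+\sqrt{1-2/l}} .
\]
This decreases in $l$, and $c_7<1.09$. A point of $M$ lies on a normal geodesic from $v=(\sqrt{n_i/n}\,v_i)$ exactly when its factors $q_i\in M_i$ satisfy $q_i\perp T_{v_i}M_i$. If $t$ is its angle with $v$, and $t_i$ is the angle between $q_i$ and $v_i$, then
\[
n(1-\cos t)=\sum_i n_i(1-\cos t_i).
\]
So it is enough to prove that
\begin{equation}\label{factor}
n_i(1-\cos t_i)\ge c_n\qquad\text{whenever }q_i\ne v_i .
\end{equation}
For a circle the left side is $2$. For other factors we may assume $\cos t_i>0$. We drop the index $i$ except in $n_i$, and write $q=\cos t\,v+\sin t\,\nu$. Let $K_q$ be the identity component of the stabilizer of $q$. We use the standard facts on restricted roots and spherical representations in \cite[Chapter VII]{He1} and \cite[Chapter V]{He2}.

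\emph{Case 1: $K_q$ does not fix $v$, and $n_i\ge3$.} We first check that $\dim K_qv\ge2$. The $K$-orbit of the point $\exp Z$ of $G/K$ has dimension $\sum m_\alpha$, summed over the positive restricted roots with $\alpha(Z)\notin\pi\mathbb Z$. In rank at least two, each root is a sum of two roots not proportional to it, so this sum cannot have just one term. In rank one, a nonempty sum contains the indivisible root, whose multiplicity is at least two when $n_i\ge3$.

The orbit $K_qv$ consists of critical points of $\langle q,\cdot\rangle$. The Hessian of this function at $v$ is $\sin t\,A^\nu-\cos t\,I$. So $\cot t$ is an eigenvalue of $A^\nu$ of multiplicity at least two. As $A^\nu$ is trace free,
\[
\frac{2n_i}{n_i-2}\cot^2t\le|A^\nu|^2\le n_i .
\]
Thus $\sin^2t\ge2/n_i$, and $n_i(1-\cos t)\ge c_{n_i}\ge c_n$.

\emph{Case 2: $K_q$ does not fix $v$, and $n_i=2$.} The factor is the image of $S^2$ under the harmonics of some degree $d$. The number $\cos t$ is a positive critical value of the Legendre polynomial $P_d$ on $(-1,1)$, so $d\ge3$. The largest interior relative maximum of $|P_d|$ decreases with $d$ \cite{Sz}, and it equals $1/\sqrt5$ for $d=3$. Hence $2(1-\cos t)>1.1>c_n$.

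\emph{Case 3: $K_q$ fixes $v$.} Then $K_q=K$, so $q$ is a $K$-fixed vector. The $K$-fixed vectors form either a real line, or a complex line for a $G$-invariant complex structure. The normalizer of $K$ acts on this line by scalars. So the $K$-fixed points of the orbit are the multiples of $v$ by the $\ell$-th roots of unity, for some $\ell\ge2$.

Let $p$ be the rank of $G/K$. Each $K$-fixed point of $G/K$ is a vertex of the fundamental alcove, so $\ell\le p+1$. There are at least $p(p+1)/2$ positive roots, so $n_i\ge p(p+3)/2\ge\ell^2/2$. Therefore
\[
n_i(1-\cos t)\ge\frac{\ell^2}2\Big(1-\cos\frac{2\pi}\ell\Big)\ge4 .
\]
This proves \eqref{factor} in all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symmetric}]
We compare Proposition \ref{radius} with twice the angles in \eqref{table}.

(1) For $n=7$, the normal radius exceeds $32.3^\circ>31.68^\circ$.

(2) For $8\le n\le10$, it exceeds $26.5^\circ>25.98^\circ$.

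(3) For $n\ge11$, it is at least $\sqrt{2/n}>4.8/(n+1)$.

Lawlor's criterion applies in each case.
\end{proof}

\begin{remark}
The following questions are not settled here.

(1) Does Theorem \ref{normal}(1) hold for all $n\ge7$, with a suitable bound on $\delta(M)$? For $7\le n\le22$ we have treated only the orbits in Theorems \ref{groups} and \ref{symmetric}.

(2) What is the exact threshold for $\delta(M)$? For $n\ge23$, Theorem \ref{normal} leaves open only the range $2\le(n+1)\delta(M)<5$.

(3) Can the bound on $\Lambda$ in Theorem \ref{general} be replaced by a bound on the shape operators alone?
\end{remark}

\end{document}
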